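# Generic absence of Devaney chaos for the discrete generalized Ziegler pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two maps of $\mathbb R^4$ associated with the generalized Ziegler pendulum. The frictionless map was known to lack dense periodic points when the lower rod is balanced, and the same was conjectured with friction on the pins. We prove this conjecture on an open and dense set of parameters, and obtain the same conclusion for the frictionless map without the balance condition. On these sets topological transitivity fails as well. For the frictionless map, a residual set of parameters gives infinitely many sinks of period 65. With friction, either the periodic points are bounded, or an arbitrarily small change of parameters creates a sink of arbitrarily large amplitude.

## 1 Introduction

The Ziegler pendulum [1] is a planar double pendulum with elastic pins, loaded by a follower force. We consider the generalization due to Polekhin [2], whose lower rod carries masses on both sides of its pin. Let $x$ be the angle between the rods, $z$ the angle of the upper rod, and $q=(x,z)^T$. The equations of motion are
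$$A(x)\ddot q+Kq=\sin x\,\big(\Delta Q(\dot q)-c\,e_2\big),$$
where $K=\operatorname{diag}(k_1,k_2)$ and
$$A(x)=\begin{pmatrix}a&a-\Delta\cos x\\ a-\Delta\cos x&a+b-2\Delta\cos x\end{pmatrix},\qquad Q(x,z)=\begin{pmatrix}z^2\\-x(x+2z)\end{pmatrix}.$$
The parameters satisfy $a,b,k_1,k_2>0$, $\Delta^2<ab$ and $c\in\mathbb R$. Here $c$ measures the force and $\Delta$ the imbalance of the lower rod.

Disca and Coscia [3] replaced each derivative by the next term of a sequence. This gives the map $f:(q_n,q_{n+1})\mapsto(q_{n+1},q_{n+2})$ defined by
$$A(x_n)q_{n+2}+Kq_n=\sin x_n\,\big(\Delta Q(q_{n+1})-c\,e_2\big).\tag{1}$$
(The general formula displayed in [3] omits the denominator $\det A$. We keep it, as [3] does for $\Delta=0$.) Their map with friction, which we call $f_\mu$, is obtained by setting $\Delta=0$ and adding to the right side of (1) the term
$$\big(\mu_Oz_{n+1}\cos 2z_n+\mu_Ax_{n+1}\cos(x_n+2z_n)\big)e_2,\qquad \mu_O,\mu_A>0 .$$

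A map is chaotic in the sense of Devaney [6] if it is topologically transitive and has dense periodic points. In [3] it is shown, for $\Delta=0$ and no friction, that the points of period at most 3 are not dense. Non-density for all periods is conjectured there and established in the appendix of [4]. Transitivity of the same map is examined in [5]. A second conjecture in [3] states that $f_\mu$ is not Devaney chaotic. We know of no earlier result on this conjecture, or on $f$ with $\Delta\ne0$. In these cases the nonlinear terms are unbounded.

**Theorem.** *For each of the maps $f$ and $f_\mu$ there is an open and dense set of parameters on which the periodic points are not dense and the map is not topologically transitive. More precisely:*

1. *The map $f$ has a sink on an open and dense set of parameters, and infinitely many sinks of period 65 on a residual set.*
2. *There is an open set $\mathcal S$ of parameters, defined in Section 3.1, on which $f_\mu$ has a bounded set of periodic points and is not transitive. In the interior of the complement of $\mathcal S$, the map has a sink on an open and dense set, and infinitely many sinks on a residual set.*

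The residual coexistence of sinks is the Newhouse phenomenon [7]. It is usually obtained near a homoclinic tangency, whereas here it is found throughout the stated regions by a direct construction. We continue orbits from a limit of infinite amplitude, in the spirit of the anti-integrable limit [8]. The alternative between hyperbolicity and a neutral periodic solution in Section 3.2 follows an idea of Mañé [9].

For an orbit of period $N$ with monodromy matrix $M$, write
$$\det(I-tM)=1-E_1t+E_2t^2-E_3t^3+E_4t^4 .$$
The orbit is *superstable* if all the $E_k$ vanish. We shall solve these four equations by adjusting four parameters.

Section 2 treats $f$ and Section 3 treats $f_\mu$. The theorem is deduced in Section 4, and Section 5 lists what remains open.

## 2 An unbalanced lower rod

We fix $k_2,c$ and vary $\lambda=(a,b,\Delta,k_1)$. For $\epsilon=\pm1$, let $A_\epsilon$ be the value of $A$ at $\cos x=\epsilon$. Its second row has entries $a'_\epsilon=a-\epsilon\Delta$ and $a''_\epsilon=a+b-2\epsilon\Delta>0$. We write $a',a''$ when $\epsilon=1$. Put
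$$\rho(q)=-\frac{x(x+2z)}{z^2},\qquad \ell(q)=(\rho(q),-1),$$
so that $\ell(q)Q(q)=0$. Call $q$ *admissible* if $xz(x+z)(x+2z)\neq0$ and $\ell(q)A_+e_2\ne0$. This excludes finitely many directions.

With $q_*=K^{-1}A_+e_2$ and $q_{**}=(k_2,k_1\rho(q_*))$, we assume:

- (G1) $\Delta(a^2-\Delta^2)(a-b)(2a+b-3\Delta)\ne0$;
- (G2) $\ell(a''_\epsilon,-a'_\epsilon)A_+e_2\neq0$ for $\epsilon=\pm1$;
- (G3) $q_*$ and $q_{**}$ are admissible, and $\ell(q_{**})A_+q_*\ne0$.

These conditions hold on a dense set, because each asks that a nonzero rational function not vanish. Indeed, the expression in (G2) equals $-b(a+b)/a$ at $\Delta=0$. For (G3), put $t=a'k_2/(a''k_1)$. Then $q_*\parallel(t,1)$ and $q_{**}\parallel(a'',-a'(t+2))$ both turn with $k_1$, and $\ell(q_{**})A_+(1,1/t)^T\to-a'$ as $t\to\infty$.

### 2.1 Periodic orbits of large amplitude

Let $N=65$. In $\mathbb Z/N$ mark eight *low* sites $p_1,m_1,\dots,p_4,m_4$, in this cyclic order. The gap from $m_1$ to $p_2$ is 9 and all other gaps are 8. The remaining sites are *high*. We refer to equation (1) as step $n$. It is *special* if $n+1$ is low, and *ordinary* otherwise.

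For large $R$ we look for an orbit equal to $Rq_n$ at high sites and to $\sqrt R\,w$ at low sites, where $w=(u,v)$ depends on the site. At an ordinary step, the sine in (1) is to be $s_n/R$ and the cosine is to have a prescribed sign $\epsilon_n$. At a special step, the angle is $\theta$ modulo $2\pi$. Dividing (1) by $R$ and letting $R\to\infty$ gives
$$A_{\epsilon_n}q_{n+2}+Kq_n=\Delta s_nQ(q_{n+1})\tag{2}$$
at ordinary steps, with $q_m=0$ at low sites, and
$$A(\theta)q_{m+1}+Kq_{m-1}=\Delta\sin\theta\,Q(w)\tag{3}$$
at each low site $m$. The $x_n$ and $u$ are data. The $2N$ unknowns are the $z_n,v,s_n,\theta$.

If $z_{n+1}\ne0$, the first row of (2) determines $s_n$, and what remains is
$$k_2z_n=k_1\rho(q_{n+1})x_n+\ell(q_{n+1})A_{\epsilon_n}q_{n+2}.\tag{4}$$

A *stretch* consists of the high sites between consecutive low sites $m<m'$. Given its $x_n$ and $z_{m'-1}$, equation (4) determines the other $z_n$ backwards. One equation $H=0$ remains, where $H$ is the right side of (4) for $n=m$. Put $T=\partial H/\partial z_{m'-1}$. The stretch is *regular* if $H=0$, $T\ne0$, and
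$$z_{n+1}\ne0,\qquad \ell(q_{n+1})A_{\epsilon_n}e_2\ne0\qquad(m\le n\le m'-2).$$
The last inequality is equivalent to $e_1^TA_{\epsilon_n}^{-1}Q(q_{n+1})\neq0$.

At a low site $m$ define
$$W=\Delta\cos\theta\,Q(w)-\tfrac{dA}{d\theta}(\theta)\,q_{m+1},\qquad J=\Delta\sin\theta\,DQ(w),$$
$$F_1=e_1^TA(\theta)^{-1}JA_{\epsilon_{m-2}}^{-1}Q(q_{m-1}),\quad F_2=e_1^TA(\theta)^{-1}W,\quad F_3=\det(W,Je_2),\quad F_4=e_1^TW .$$

**Proposition 1.** *The quantities $R^{1/2-N}E_1$, $R^{8-2N}E_2$, $R^{4-2N}E_3$, $R^{8-2N}E_4$ are analytic in the rescaled variables and in $R^{-1/2}$, including at $R^{-1/2}=0$. Near a solution of (2), (3) with regular stretches, their limits are, up to nonvanishing factors,*
$$F_1(m_1),\qquad \prod_mF_2(m),\qquad \prod_mF_3(m),\qquad \prod_mF_4(m).$$

*Proof.* The linearization of (1) has the form
$$A_n\,\delta q_{n+2}=(R^{j_n}W_ne_1^T-K)\,\delta q_n+R^{1-j_n/2}J_n\,\delta q_{n+1},$$
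with $A_n,W_n,J_n$ analytic in the rescaled variables and $R^{-1/2}$. At ordinary steps $j_n=2$, $W_n\to\epsilon_n\Delta Q(q_{n+1})$ and $J_n\to\Delta s_nDQ(q_{n+1})$. At special steps $j_n=1$ and the limits are $W,J$. Regarding $A_n,W_n,J_n$ as independent coefficients, each $E_k$ is a polynomial in $R^{1/2}$. It suffices to find its leading term.

*The coefficient $E_4$.* Step $n$ has determinant $k_2(k_1-R^{j_n}e_1^TW_n)/\det A_n$. Multiplying these gives the claim.

*The coefficient $E_1$.* The trace of $M$ is a sum over closed paths that go once around $\mathbb Z/N$ by jumps of length 1 or 2. A jump over a high site has order $R^2$, and a jump over a low site has order $R$. A unit jump has order 1 from a high site and $R^{1/2}$ from a low site.

Since $N$ is odd, every path has a unit jump. The largest possible order is $R^{N-1/2}$. It requires a single unit jump, made from a low site, and no low site skipped. By the parity of the gaps exactly one path qualifies, and its unit jump starts at $m_1$. Its weight is a nonzero multiple of $F_1(m_1)$, by regularity.

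*The coefficient $E_2$.* This is the trace of the pull-back on 2-forms. Put $\Omega_n=\delta x_n\wedge\delta x_{n+1}$. Every step sends $\Omega_{n+1}$ to $-R^{j_n}(e_1^TA_n^{-1}W_n)\Omega_n$ plus terms of lower order.

An ordinary step acts as $R^2B_n+O(1)$, and every form in the range of $B_n$ has the factor $\delta x_n$. Moreover $B_n$ kills $\delta x_{n+1}\wedge\delta z_{n+1}$ and maps the other forms with factor $\delta x_{n+1}$ to multiples of $\Omega_n$. So the range of $B_nB_{n+1}$ lies in $\mathbb R\Omega_n$.

A special step acts with norm $O(R^{3/2})$ and is followed by two ordinary steps. The three together therefore act as $R^5$ times an operator with range in $\mathbb R\Omega_n$, plus $O(R^{9/2})$. Hence the normalized cyclic product tends to an operator with range in one such line. Its trace is $\pm\prod_n e_1^TA_n^{-1}W_n$.

*The coefficient $E_3$.* Suppose first that every $W_n=(W_{n1},W_{n2})^T$ has $W_{n1}\neq0$. Then $E_3=E_4\operatorname{tr}M^{-1}$, and
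$$(R^{j_n}W_ne_1^T-K)^{-1}\to k_2^{-1}e_2\,(W_{n2}/W_{n1},\,-1).$$
Expand $\operatorname{tr}M^{-1}$ over backward paths. All limiting weights have range in $\mathbb Re_2$, so only their $(2,2)$ entries matter.

The only unbounded weights belong to the eight jumps $m\to m-1$, and their entries are asymptotic to $R^{1/2}F_3/(k_2F_4)$. At ordinary steps the limiting recurrence for $\delta z_n$ is the linearization of (4). The paths from $m'-1$ down to $m$ therefore sum to $T/k_2$. Thus
$$R^{-4}\operatorname{tr}M^{-1}\to\prod_m \frac{F_3\,T}{k_2^2F_4}.$$
The factors $F_4$ cancel against those of $E_4$. The degree bound and the leading coefficient extend by continuity to $F_4=0$. ∎

### 2.2 Special steps

**Proposition 2.** *Let $\epsilon_{m-2}=1$. For each $i\in\{1,2,3,4\}$ there is a solution of (3) such that*

- *$F_i=0$, and $F_j\neq0$ for $j\in\{2,3,4\}\setminus\{i\}$;*
- *the Jacobian of (3) and $F_i$ with respect to $(\theta,v,z_{m-1})$ is invertible.*

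*There is also a "passive" solution with $F_2F_3F_4\ne0$. In all five, $q_{m+1}$ is a nonzero multiple of $e_2$, and the direction of $q_{m-1}$ is as close as desired to that of $q_*$.*

*Proof.* Take $q_{m+1}=(0,Z\cot\theta)$ with $Z\neq0$, and define $q_{m-1}$ by (3). Then
$$W=\Delta\cos\theta\,\big(Q(w)-Z(1,2)^T\big),$$
and $q_{m-1}/z_{m+1}\to-q_*$ as $\theta\to0$. After removal of nonzero factors, the $F_i$ extend analytically to $\theta=0$, with values
$$\bar F_1=t_1u+t_2v,\qquad \bar F_2=a''v^2+a'u(u+2v)-(b-a)Z,$$
$$\bar F_3=uv(u+v)+Z(u+2v),\qquad \bar F_4=v^2-Z .$$
Here $t_1,t_2$ are constants, and $t_2=e_2^TQ(q_*)\neq0$ by (G3).

Now hold $u$, $q_{m+1}$ and $x_{m-1}$ fixed. The second row of (3) determines $z_{m-1}$. The first row gives $F_4\,d\theta+2\Delta v\sin\theta\,dv=0$. Since $dZ=Z\,d\theta/(\sin\theta\cos\theta)$, the tangent direction tends to
$$(d\theta,dv,dZ)=(0,\;Z-v^2,\;2vZ).$$
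We therefore need a zero of $\bar F_i$ with nonzero derivative in this direction. The following choices work, by (G1).

| $i$ | $(u,v,Z)$ | derivative of $\bar F_i$ | other values |
|---|---|---|---|
| 1 | $(t_2,-t_1,Z)$, $Z$ large | $t_2(Z-v^2)$ | $\bar F_2\bar F_3\bar F_4\ne0$ |
| 2 | $(1,0,a'/(b-a))$ | $2a'Z$ | $\bar F_3=Z,\ \bar F_4=-Z$ |
| 3 | $(1,1,-2/3)$ | $-61/9$ | $\bar F_2=\frac53(2a+b-3\Delta),\ \bar F_4=\frac53$ |
| 4 | $(0,1,1)$ | $-2$ | $\bar F_2=2a',\ \bar F_3=2$ |

In the first row we use that $u+2v$ and $uv(u+v)$ cannot both vanish when $u\ne0$. These zeros persist for small $\theta\ne0$. For the passive solution take $(u,v)=(0,1)$ and $Z$ large. ∎

### 2.3 Stretches

Number the sites $0,\dots,g$, where $g\in\{8,9\}$ and the sites $0,g$ are low.

**Proposition 3.** *Let the direction of $q_{g-1}$ be close to that of $q_*$. There are regular stretches with this right end, with $x_1=0$ and $\epsilon_{g-2}=1$. If $z_{g-1}$ is any analytic function of $\lambda$, the gradients $\nabla_\lambda H$ of these stretches, taken with the $x_n$ fixed, span $\mathbb R^4$.*

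*Proof.* Let $\epsilon_0,\epsilon_2$ be arbitrary and all other signs be $+1$. Put $x_1=x_3=0$ and $x_{g-2}=1$. Write $\partial$ for $\partial/\partial z_{g-1}$.

By (4), the direction of $q_{g-2}$ is close to that of $q_{**}$. By (G3), both $q_{g-1}$ and $q_{g-2}$ are admissible and $\ell(q_{g-2})A_+q_{g-1}\neq0$. Also $\partial z_{g-2}\ne0$, since $\rho_z=2x(x+z)/z^3$.

Proceed backwards for $n=g-3,\dots,4$. By (4), $z_n$ is affine in $x_n$ with nonzero slope and nonzero intercept, so the direction of $q_n$ varies with $x_n$. The derivative $\partial z_n$ is affine in $x_n$ with slope $k_1\rho_z(q_{n+1})\partial z_{n+1}/k_2\ne0$. Hence, for all but finitely many $x_n$, the vector $q_n$ is admissible, $\partial z_n\ne0$, and the next intercept $\ell(q_n)A_+q_{n+1}/k_2$ is nonzero. In particular $z_3\ne0$.

Since $\rho(q_1)=\rho(q_3)=0$, the remaining equations are
$$k_2z_2=-a'_{\epsilon_2}x_4-a''_{\epsilon_2}z_4,\qquad k_2z_1=z_3\,\ell(q_2)A_+e_2,\qquad H=-a'_{\epsilon_0}x_2-a''_{\epsilon_0}z_2 .$$
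Choose $x_4$ so that $z_2\ne0$, and solve $H=0$ for $x_2$. Then $z_1\neq0$ by (G2), and $T$ is a nonzero multiple of $\partial z_4$. The stretch is regular.

Suppose that a direction $\delta$ in $\lambda$ annihilates all these gradients. Then $\delta(a''_{\epsilon_0}z_2/a'_{\epsilon_0})=0$. The coefficient of $x_4$ in this identity gives
$$\delta\left[\frac{a''_{\epsilon_0}}{a'_{\epsilon_0}}\Big(a'_{\epsilon_2}+\frac{k_1}{k_2}\,a''_{\epsilon_2}\,\rho(q_5)\Big)\right]=0 .\tag{5}$$
This is rational in $x_5$, so it holds identically in $x_5$.

At $x_5=0$ we have $z_5\neq0$ and $\rho=\delta\rho=0$. Taking $\epsilon_0=\epsilon_2$ gives $\delta a''_\pm=0$, so $\delta\Delta=\delta(a+b)=0$. Taking $\epsilon_0\ne\epsilon_2$ then gives $\Delta\,\delta a=0$. Thus $\delta a=\delta b=\delta\Delta=0$.

Now (5) reduces to $\delta(k_1\rho(q_5))=0$, that is,
$$(x_5+2z_5)\,z_5\,\delta k_1=2k_1(x_5+z_5)\,\delta z_5 .$$
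Both $z_5$ and $\delta z_5$ are affine in $x_5$, and $z_5$ has a nonzero root. Evaluating at that root gives $\delta z_5=Cz_5$ for a constant $C$. The polynomials $x_5$ and $z_5$ are linearly independent, so $\delta k_1=2k_1C$ and $2\delta k_1=2k_1C$. Hence $\delta=0$. ∎

### 2.4 Superstable orbits of period 65

**Proposition 4.** *Every parameter of $f$ is a limit of parameters with superstable orbits of period 65 whose amplitudes tend to infinity.*

*Proof.* We may assume (G1)–(G3). For $t\neq0$, the scaling
$$(q,w,\theta)\mapsto(tq,\ |t|^{1/2}w,\ \theta\operatorname{sgn}t)$$
preserves (3), (4) and all the nondegeneracy conditions above. Fix a passive solution and denote its vector $q_{m-1}$ by $q^-$.

*Four blocks.* At $m_i$ place the $i$-th solution of Proposition 2. To its right place a regular stretch ending at $q^-$, scaled so that its left end equals $q_{m_i+1}$.

Hold the data of these pieces fixed. Since $T\neq0$, the stretch determines $z_{m_i+1}$ as an analytic function of $\lambda$. Equation (3) and $F_i=0$ then determine $\theta,v,z_{m_i-1}$ as analytic functions of $\lambda$.

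To the left of $m_i$ place a regular stretch ending at $q_{m_i-1}$, and write its remaining equation as $H_i(\lambda)=0$. By Proposition 3 these four stretches can be chosen successively so that $\nabla H_1,\dots,\nabla H_4$ are independent.

*Joining the blocks.* Each block begins with a multiple of $e_2$ and ends with a multiple of $q^-$. Scaling blocks 3, 4 and 1 in turn, we join them by scaled passive solutions at $p_3,p_4,p_1$.

At $p_2$ we use the odd gap. Equation (4) is unchanged if the vectors at the even sites of that stretch are multiplied by a common nonzero factor. This rescales its right end and leaves its left end unchanged, for every $\lambda$. So the last junction can be made without altering $H_1$.

*Nondegeneracy.* We have solved the $2N+4$ equations (2), (3) and $F_i(m_i)=0$. Their Jacobian in the $2N$ unknowns and $\lambda$ is invertible. Indeed, a kernel vector satisfies $\nabla H_i\cdot\delta\lambda=0$ for all $i$, so $\delta\lambda=0$, and then it vanishes on the blocks. At a passive site the Jacobian of (3) in $(\theta,v)$ is $F_3\ne0$, so it vanishes there too. By Proposition 1, invertibility persists when $F_i(m_i)$ is replaced by the normalized limit of $E_i$.

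*Finite amplitude.* Choose $\bar x_n\in\pi\mathbb Z$ within $2\pi$ of $Rx_n$ at high sites and of $\sqrt R\,u$ at low sites. Require $\cos\bar x_n=\epsilon_n$ at ordinary steps and $\cos\bar x_n=1$ at special steps. Take the actual angle to be $\bar x_n+\arcsin(\epsilon_ns_n/R)$ or $\bar x_n+\theta$, respectively.

The equations (1), divided by $R$, and the normalized equations $E_k=0$ now converge in $C^1$ to the system just solved. The implicit function theorem gives a superstable orbit for every large $R$, at parameters tending to $\lambda$. Its least period is 65, because no nontrivial shift preserves the low sites. ∎

## 3 Friction on the pins

Put $\kappa=k_1/a$ and
$$(\kappa_1,\kappa_2,\gamma,\mu,\nu)=(k_1,k_2,c,\mu_O,\mu_A)/b,\qquad \tau=\kappa+\kappa_1+\kappa_2 .$$
This change of parameters is open and onto. The first row of (1) becomes $z_n=-x_n-\kappa x_{n-2}$. We use it to adopt the coordinates $X_n=(x_{n+1},x_n,x_{n-1},x_{n-2})$. Then $f_\mu$ reads
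$$x_{n+2}+\tau x_n+\kappa\kappa_2x_{n-2}=-\mu u_nz_{n+1}-\nu v_nx_{n+1}+\gamma\sin x_n,\tag{6}$$
where $u_n=\cos\chi_n$, $v_n=\cos\psi_n$, $\chi_n=2z_n$ and $\psi_n=x_n+2z_n$.

### 3.1 Subcritical parameters

The *switched equation* is (6) with the term $\gamma\sin x_n$ removed and with arbitrary controls $(u_n,v_n)\in[-1,1]^2$. It reads $X_{n+1}=L(u_n,v_n)X_n$, where $L$ is the companion matrix with first row
$$(c_n,\,-\tau,\,d_n,\,-\kappa\kappa_2),\qquad c_n=\mu u_n-\nu v_n,\quad d_n=\kappa\mu u_n .$$
Let $\mathcal S$ be the set of parameters for which its only bounded two-sided solution is zero.

**Proposition 5.** *The set $\mathcal S$ is open. On it, $f_\mu$ has a bounded set of periodic points and is not transitive.*

*Proof.* Consider nonzero bounded solutions for a convergent sequence of parameters. Normalize them by $\sup|X_n|=1$ and shift time so that $|X_0|\ge1/2$. A pointwise limit of solutions and controls is a nonzero bounded solution for the limit parameter. So $\mathcal S$ is open.

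The same limit applies to periodic orbits of $f_\mu$ with amplitudes tending to infinity, since normalization removes $\gamma\sin x_n$. It is therefore impossible to have such orbits on $\mathcal S$.

Finally, suppose $f_\mu$ is transitive. The points outside a given ball that later enter the open unit ball form a nonempty open set. Hence there are orbit segments that start and end in the unit ball and reach arbitrarily large size. Since $|X_{n\pm1}|\le C(1+|X_n|)$, the time from the maximum to either end tends to infinity. Normalizing at the maximum again gives a nonzero bounded solution. ∎

**Proposition 6.** *Let $D=(1-\kappa)(1-\kappa_2)-\kappa_1$. A parameter in $\mathcal S$ satisfies*
$$\mu|1-\kappa|+\nu<|D|.$$
*The converse holds if $D>0$. In all cases, $\mu(1+\kappa)+\nu<|D|$ implies membership in $\mathcal S$.*

*Proof.* For a sequence with $x_{n+2}=-x_n$ and $|x_n|=1$, the switched equation becomes $-Dx_n=(\mu(1-\kappa)u_n-\nu v_n)x_{n+1}$. It has admissible controls when $\mu|1-\kappa|+\nu\ge|D|$.

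For the other statements, let $S$ be the shift by two and write
$$P(S)=S^2+\tau S+\kappa\kappa_2=(S+\lambda_1)(S+\lambda_2).$$
Since $P(-\kappa)<0<P(0)$, we have $0<\lambda_1<\kappa<\lambda_2$. Also $D=(1-\lambda_1)(1-\lambda_2)$.

Take a bounded solution and let $w$ be its right side. In the supremum norm $\|(S+\lambda_i)^{-1}\|\le1/|1-\lambda_i|$. Hence $\|x\|\le\|w\|/|D|$ and $\|z\|\le(1+\kappa)\|w\|/|D|$.

If $D>0$, both $\lambda_i$ lie on the same side of 1. The partial fractions of $(S+\kappa)/P(S)$ have positive coefficients, and this improves the bound to $\|z\|\le|1-\kappa|\,\|w\|/D$. In either case $\|w\|\le\mu\|z\|+\nu\|x\|$ forces $w=0$, and so $x=0$. ∎

### 3.2 Periodic solutions of the switched equation

We use two known results. Here $\sigma_1\ge\dots\ge\sigma_4$ denote singular values.

**(BG)** [10] Suppose a continuous invertible cocycle over a homeomorphism of a compact space satisfies $\sigma_{i+1}/\sigma_i\le Ce^{-\delta n}$ for all products of length $n$, with $\delta>0$. Then it has a continuous invariant dominated splitting whose dominating bundle has dimension $i$.

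**(AMS)** [11, 12; see also 13, Section 2] Let $\Gamma$ be a Zariski dense semigroup in $SL_4(\mathbb R)$. There are a finite set $\mathcal F\subset\Gamma$ and a constant $C$ with the following property. For every $g\in SL_4(\mathbb R)$, some $gh$ with $h\in\mathcal F$ has real eigenvalues $|\Lambda_1|>\dots>|\Lambda_4|$ satisfying $\big|\log|\Lambda_k|-\log\sigma_k(g)\big|\le C$.

Put $P_n=\mu u_nz_{n+1}$ and $P_n'=\nu v_nx_{n+1}$.

**Proposition 7.** *Arbitrarily near any parameter outside $\mathcal S$ there is a parameter with $\kappa$ irrational for which the switched equation has a solution of odd period $N\ge7$, with periodic controls, such that:*

1. *the controls at $n=0,1,2,3$ all equal $(1,-1)$ or all equal $(-1,1)$, and the others lie in $(-1,1)^2$;*
2. *$X_0,\dots,X_3$ are linearly independent;*
3. *$x_nz_n\ne0$ for all $n$, and $(2P_n+P'_n)(4P_n+P'_n)\neq0$ for $n=0,\dots,3$.*

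*Proof.* *Long products.* Write $L_0=L(0,0)$. With unrestricted real controls, $L(u,v)L_0^{-1}$ ranges over the group
$$U=\{I+e_1(\xi e_2+\xi'e_4)^T:\xi,\xi'\in\mathbb R\}.$$
Products of length $n$ thus fill $U\,(L_0UL_0^{-1})\cdots(L_0^{n-1}UL_0^{1-n})\,L_0^n$.

The matrix $L_0$ exchanges the planes $\langle e_1,e_3\rangle$ and $\langle e_2,e_4\rangle$, and $e_1$ is a cyclic vector. So the conjugates of $U$ with exponents $j$ and $j+2$ give a full block unipotent group for this splitting. It is the upper or the lower one according to the parity of $j$.

Every elementary matrix belongs to one of these two groups or is a commutator of their elements. Hence, for all $n$ beyond some $n_1$, the products fill $\{\det=(\kappa\kappa_2)^n\}$. The product map is polynomial, so it is a submersion onto this hypersurface on an open dense set of controls.

*A nearly neutral singular value.* From now on the controls lie in $[-1,1]^2$. We claim that there are products of length $n\to\infty$ with a singular value $e^{o(n)}$.

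Otherwise, for some $\delta>0$, no long product has a singular value in $[e^{-\delta n},e^{\delta n}]$. By connectedness, the number $i$ of singular values above 1 does not depend on the controls. It is also independent of large $n$, since one more factor changes singular values by a bounded ratio.

If $0<i<4$, apply (BG) over the full shift of controls. The angle between the two bundles is bounded below. Up to bounded factors, the first $i$ singular values are therefore those on the dominating bundle, and the others are those on its complement. So one bundle is uniformly expanded and the other uniformly contracted. If $i=0$ or $4$, the whole space is contracted or expanded. In every case the parameter lies in $\mathcal S$, a contradiction.

*A real eigenvalue.* After normalizing determinants, the products of even length with interior controls form a semigroup with nonempty interior in $SL_4(\mathbb R)$. It is therefore Zariski dense.

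Approximate the products just found using interior controls. Append $L(1,-1)^4$, and one more factor if needed to make the length odd. By (AMS) we obtain products of odd length $N\to\infty$ that contain this block and have a simple real eigenvalue $\Lambda$ with $|\Lambda|^{1/N}\to1$. Shift time so that the block occupies $n=0,\dots,3$. The substitution $x_n\mapsto(-1)^nx_n$ negates the controls and $\Lambda$, so we may assume $\Lambda>0$.

*Genericity and rescaling.* Each condition in 2 and 3 requires one state $X_n$ to avoid a proper algebraic cone. For 2, this holds because a companion matrix has a cyclic vector.

For large $N$, the monodromy based at any time contains $n_1$ consecutive free factors. It is thus a submersive function of generic controls, and can be replaced by any nearby conjugate. So an arbitrarily small change of controls secures 2 and 3 for the solution with multiplier $\Lambda$.

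We can also vary $\Lambda$ slightly, so that $r^2\kappa$ is irrational for $r=\Lambda^{-1/N}$. Then $r^nx_n$ is $N$-periodic and solves the switched equation with parameters $(r^2\kappa,r^2\kappa_1,r^2\kappa_2,r\mu,r\nu)$. Conditions 1–3 are preserved, and $r\to1$ as $N\to\infty$. ∎

### 3.3 Superstable orbits

**Proposition 8.** *Every parameter outside $\mathcal S$ is a limit of parameters for which $f_\mu$ has superstable orbits whose amplitudes tend to infinity.*

*Proof.* Start from the solution $x_n$ of Proposition 7, and write $N=2h+1$. We keep $\kappa,\gamma$ fixed and vary $\lambda=(\kappa_1,\kappa_2,\mu,\nu)$.

*The limit system.* Prescribe periodic phases $\chi_n,\psi_n$. Since $\kappa$ is irrational, Kronecker's theorem gives a periodic sequence $\bar x_n=Rx_n+o(R)$ whose phases tend to these values modulo $2\pi$. To see this, take $\bar x_n\equiv\psi_n-\chi_n$ and choose its integer part so as to adjust $\kappa\bar x_n$.

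We seek an orbit $\bar x_n+\eta_n$. The corrections change the phases by
$$\delta\chi_n=-2(\eta_n+\kappa\eta_{n-2}),\qquad\delta\psi_n=-(\eta_n+2\kappa\eta_{n-2}).\tag{7}$$
As $R\to\infty$, equation (6) divided by $R$ converges in $C^1$ to
$$\Phi_n:=x_{n+2}+\tau x_n+\kappa\kappa_2x_{n-2}+\mu z_{n+1}\cos\chi_n+\nu x_{n+1}\cos\psi_n=0,$$
where the phases include (7). The linearization of (6) is
$$\xi_{n+2}=c_n\xi_{n+1}+(R\alpha_n+O(1))\xi_n+d_n\xi_{n-1}+(R\beta_n+O(1))\xi_{n-2},$$
with limiting coefficients
$$\alpha_n=-2\mu z_{n+1}\sin\chi_n-\nu x_{n+1}\sin\psi_n,\qquad \beta_n=-2\kappa(\mu z_{n+1}\sin\chi_n+\nu x_{n+1}\sin\psi_n).$$

*The multipliers.* Consider the cyclic $N\times N$ matrix whose row $n$ has 1 on the diagonal and, in column $n-k$, the coefficient of lag $k$ multiplied by $-s^k$. Its determinant is $\det(I-s^NM)$: for generic coefficients the two polynomials have the same simple roots and constant term. So $E_k$ is a signed sum over permutations whose lags add up to $kN$. Only lags 2 and 4 carry a factor $R$.

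For $E_2$ and $E_4$, the leading term uses lag 2, respectively lag 4, in every row. For $E_1$, it uses one lag 1 and $h$ lags 2.

For $E_3$, it uses one odd lag, in some row $j$, and lags 2 or 4 elsewhere. Subtracting 2 from all lags leaves one nontrivial cycle. This cycle consists of the rows $j,j+2,\dots,j+2h$ when the odd lag is 3. It also contains row $j+1$ when the odd lag is 1, which reverses the sign.

Hence, up to sign, $R^{-h}E_1$, $R^{-N}E_2$, $R^{1-N}E_3$, $R^{-N}E_4$ converge in $C^1$ to
$$\bar E_1=\sum_jc_j\prod_{i=1}^h\alpha_{j+2i},\qquad \bar E_2=\prod_j\alpha_j,\qquad \bar E_4=\prod_j\beta_j,$$
$$\bar E_3=\sum_j(d_j\alpha_{j+1}-c_j\beta_{j+1})\prod_{i=1}^h\beta_{j+2i}\prod_{i=2}^h\alpha_{j+2i-1}.$$
It suffices to choose the phases so that $(\Phi,\bar E)$ has a nondegenerate zero in $(\eta,\lambda)$, with $\lambda$ arbitrarily near its initial value.

*Choice of phases.* For $4\le n<N$, take phases whose cosines are the given controls, with $z_{n+1}\sin\chi_n>0$ and $x_{n+1}\sin\psi_n>0$. Then $\alpha_n\ne0$ and $\beta_n/\alpha_n>\kappa$.

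For $n=0,\dots,3$, the controls correspond to multiples of $\pi$. Displace these phases by amounts proportional to a small $\varepsilon$. Also put $\eta=\varepsilon\hat\eta$, and displace $\lambda$ by $\varepsilon\hat\lambda$. Then $(\alpha_n,\beta_n)=\varepsilon(\hat\alpha_n,\hat\beta_n)+O(\varepsilon^2)$ in the block. The displacements can give $(\hat\alpha_n,\hat\beta_n)$ any value at $\hat\eta=0$, and by (7)
$$\begin{pmatrix}\delta\hat\alpha_n\\ \delta\hat\beta_n\end{pmatrix}=\begin{pmatrix}4P_n+P_n'&2\kappa(2P_n+P'_n)\\2\kappa(2P_n+P'_n)&4\kappa^2(P_n+P'_n)\end{pmatrix}\begin{pmatrix}\hat\eta_n\\ \hat\eta_{n-2}\end{pmatrix}.\tag{8}$$
The entries of the first row are nonzero, and so is the determinant $4\kappa^2P_nP'_n$.

Choose $\hat\alpha_3=\hat\beta_1=0$ and $\hat\alpha_2=-\hat\alpha_1$, with the other values nonzero. The functions
$$\Phi/\varepsilon,\quad \bar E_1/\varepsilon,\quad \bar E_2/\varepsilon^4,\quad \bar E_3/\varepsilon^3,\quad \bar E_4/\varepsilon^4$$
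are analytic at $\varepsilon=0$. We examine them there.

In $\bar E_1$ only $j=0,2$ survive. Up to nonzero factors, the equations for $\bar E_1,\bar E_2,\bar E_4$ are locally
$$\hat\alpha_1+\hat\alpha_2=0,\qquad\hat\alpha_3=0,\qquad\hat\beta_1=0 .\tag{9}$$
In $\bar E_3$ only $j=0,1,2,3$ survive. The term $j=0$ contains $\hat\alpha_3$, and the term $j=2$ contains $\hat\beta_1$. Modulo (9), the other two give a nonzero multiple of
$$G=-d_0\hat\alpha_1\hat\beta_3-c_0\hat\beta_2\hat\beta_3+d_*\hat\alpha_1\hat\beta_2,\qquad d_*=d_0-c_0\beta_4/\alpha_4 .$$
Here $c_0d_0\neq0$. Also $d_*\neq0$, because $d_0/c_0=\kappa\mu/(\mu+\nu)<\kappa$.

*Nondegeneracy.* Consider the kernel of the linearization of $\Phi/\varepsilon$ and (9). In the block, the equations for $\Phi$ read
$$(x_n,\,-z_n,\,u_nz_{n+1},\,v_nx_{n+1})\cdot\hat\lambda=0,\qquad n=0,\dots,3.$$
These rows are the images of $X_0,\dots,X_3$ under one invertible linear map, so $\hat\lambda=0$.

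The other equations for $\Phi$ are $\alpha_n\hat\eta_n+\beta_n\hat\eta_{n-2}=0$ for $4\le n<N$. They express $\hat\eta_4,\dots,\hat\eta_{N-1}$ through $\hat\eta_2,\hat\eta_3$. In particular $\hat\eta_{-1}=\hat\eta_{N-1}$ is a nonzero multiple of $\hat\eta_2$.

By (8), the equations $\delta\hat\beta_1=0$, $\delta\hat\alpha_3=0$ and $\delta\hat\alpha_1+\delta\hat\alpha_2=0$ determine $\hat\eta_1$, $\hat\eta_3$ and $\hat\eta_0$ in turn. The kernel is thus a line parametrized by $\hat\eta_2$. It does not depend on the values chosen for $\hat\alpha_n,\hat\beta_n$. On it $\delta\hat\alpha_1\ne0$, since (8) is invertible and $\delta\hat\beta_1=0$.

It remains to choose a zero of $G$ at which its derivative along this line is nonzero. In terms of $(r_1,r_2,r_3)=(1/\hat\alpha_1,1/\hat\beta_2,1/\hat\beta_3)$, the equation $G=0$ is the plane $d_*r_3=c_0r_1+d_0r_2$. The derivative there is a nonzero multiple of
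$$c_0r_1^2\,\delta\hat\alpha_1+d_0r_2^2\,\delta\hat\beta_2-d_*r_3^2\,\delta\hat\beta_3 .$$
If this vanished on the whole plane, the coefficient of $r_1r_2$ would give $\delta\hat\beta_3=0$. The coefficient of $r_1^2$ would then give $\delta\hat\alpha_1=0$, a contradiction. So a suitable point with $r_1r_2r_3\neq0$ exists.

We now have a nondegenerate zero at $\varepsilon=0$. The implicit function theorem continues it to small $\varepsilon>0$ and then, with $\varepsilon$ fixed, to all large $R$. ∎

## 4 Non-density of the periodic points

*Proof of the theorem.* A superstable orbit is a hyperbolic sink, and it persists under small changes of parameters. A small neighbourhood of a sink contains no other periodic orbit, so the periodic points are not dense. Such a neighbourhood can be chosen bounded and forward invariant, so the map is not transitive.

Let $\mathcal O_j$ be the set of parameters with a hyperbolic sink not contained in the closed ball of radius $j$. For $f$, require in addition that the sink have period 65. Each $\mathcal O_j$ is open.

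By Proposition 4, $\mathcal O_j$ is dense for $f$. By Proposition 8, for $f_\mu$ it is dense in the interior of the complement of $\mathcal S$. On the residual set $\bigcap_j\mathcal O_j$ there are infinitely many sinks. Together with Proposition 5, this proves statements 1 and 2. The required open and dense sets are $\mathcal O_1$ for $f$ and $\mathcal S\cup\mathcal O_1$ for $f_\mu$. ∎

## 5 Conclusion

For both discrete Ziegler maps, the Devaney chaotic parameters form a nowhere dense set. For an unbalanced rod, the obstruction consists of sinks of large amplitude.

With friction there are two regimes. In $\mathcal S$ the periodic points are bounded. In the interior of its complement they are generically unbounded, and include infinitely many sinks. When $(a-k_1)(b-k_2)>ak_1$, Proposition 6 locates the transition exactly at
$$\mu_O|a-k_1|+a\mu_A=(a-k_1)(b-k_2)-ak_1 .$$

Several questions remain open.

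- We have not proved the friction conjecture for every parameter. The exceptional set is nowhere dense, but we do not know whether it has measure zero or contains a chaotic map. The same applies to $f$.
- The exact boundary of $\mathcal S$ is not determined when $D<0$.
- The map with both friction and $\Delta\ne0$ is not treated here.

## References

[1] H. Ziegler, Die Stabilitätskriterien der Elastomechanik, *Ing.-Arch.* 20 (1952), 49–56.

[2] I. Yu. Polekhin, On the dynamics and integrability of the Ziegler pendulum, *Nonlinear Dyn.* 112 (2024), 6847.

[3] S. Disca, V. Coscia, Chaotic dynamics of a continuous and discrete generalized Ziegler pendulum, *Meccanica* 59 (2024), 1139; arXiv:2512.10569.

[4] S. Disca, V. Coscia, Melnikov method for a class of generalized Ziegler pendulums, *Mathematics* 13 (2025), 1267; arXiv:2512.10682.

[5] S. Disca, V. Coscia, Chaotic discretization theorems for forced linear and nonlinear coupled oscillators, arXiv:2512.10565.

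[6] R. L. Devaney, *An Introduction to Chaotic Dynamical Systems*, 2nd ed., Addison-Wesley, 1989.

[7] S. Newhouse, Diffeomorphisms with infinitely many sinks, *Topology* 13 (1974), 9–18.

[8] S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, *Physica D* 43 (1990), 199–219.

[9] R. Mañé, An ergodic closing lemma, *Ann. of Math.* 116 (1982), 503–540.

[10] J. Bochi, N. Gourmelon, Some characterizations of domination, *Math. Z.* 263 (2009), 221–231.

[11] H. Abels, G. A. Margulis, G. A. Soifer, Semigroups containing proximal linear maps, *Israel J. Math.* 91 (1995), 1–30.

[12] Y. Benoist, Propriétés asymptotiques des groupes linéaires, *Geom. Funct. Anal.* 7 (1997), 1–47.

[13] E. Breuillard, C. Sert, The joint spectrum, *J. London Math. Soc.* 103 (2021), 943–990.
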